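\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Fbar{\overline{\mathbb F}_p}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\arraystretch}{1.25}

\title{Skew braces of cube-free size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the skew braces of cube-free size. Those of solvable type are built one prime at a time from a skew brace of size $1$, $12$ or $36$, and we list the possibilities at each step. Those of non-solvable type are built from $PSL_2(p)$ and a skew brace of odd size. For every odd cube-free $n$ we obtain an explicit formula for the number of skew braces of size $n$. As an application, we enumerate the skew braces of size $p^2q^2$.
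\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{Dr} proposed the study of the set-theoretical solutions of the Yang--Baxter equation, that is, of the maps $r:X\times X\to X\times X$ satisfying the braid relation $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. The bijective non-degenerate solutions can be reconstructed from skew braces \cite{Ba2}, which Guarnieri and Vendramin \cite{GV} introduced as a generalization of Rump's braces \cite{Ru}. A \emph{skew brace} is a set $B$ with two group laws $+$ and $\circ$ linked by
\[
a\circ(b+c)=a\circ b-a+a\circ c.
\]
It has \emph{abelian} or \emph{solvable type} if $(B,+)$ is abelian or solvable. We write $s(n)$ for the number of skew braces of size $n$ up to isomorphism.

Classifications are known for the sizes $p^2$ and $p^3$ \cite{Ba,NZ}, for $pq$ \cite{AB0} and for all squarefree sizes \cite{AlB}. The size $p^2q$ was settled by Acri and Bonatto \cite{AB1,AB2}, with the case $2p^2$ due to Crespo \cite{Cr1}, and independently by Campedel, Caranti and Del Corso \cite{CCD1,CCD2}. Crespo, Gil-Mu\~noz, Rio and Vela \cite{CGRV} showed how to pass from size $m$ to size $mp$ when the $p$-Sylow subgroups are normal. For odd sizes $p^2q^2$, Crespo has treated the abelian type and, recently, the case in which the Sylow subgroup for the larger prime is cyclic (see \cite{Cr2,Cr3}).

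In this paper we treat all cube-free sizes, with any number of prime factors.

\begin{theorem}\label{main}
Let $n>1$ be cube-free, let $p$ be its largest prime factor and write $n=mp^\nu$ with $p\nmid m$.
\begin{itemize}
\item[(1)] If $n\neq12,36$, the isomorphism classes of skew braces of solvable type of size $n$ correspond bijectively to the pairs formed by a skew brace $C$ of solvable type of size $m$, up to isomorphism, and an $\Aut(C)$-orbit on the parameters listed in Table \ref{tab:ext} for kernels of size $p^\nu$.
\item[(2)] The skew braces of non-solvable type of size $n$ are those of Theorem \ref{nonsolv} and their opposites.
\item[(3)] If $n$ is odd, or is divisible neither by $12$ nor by the square of an odd prime, then
\begin{equation}\label{formula}
s(n)=\sum_{(X,Y)}\frac1{|\Aut(X,Y)|}\sum_{g\in\Aut(X,Y)}\ \prod_{q\mid n}m_q(g).
\end{equation}
Here $(X,Y)$ runs over the isomorphism classes of pairs of abelian groups $Y\leq X$ with $|X|$ dividing $n$, the product is over primes, and the factors are given in Table \ref{tab:local}.
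\end{itemize}
\end{theorem}

Formula \eqref{formula} covers all squarefree sizes and all the sizes in the conjecture of Bardakov, Neshchadim and Yadav proved in \cite[Theorem 7.1]{AB2}. For the even sizes not covered by (3) we do not obtain a single closed formula. There the answer is the recursive classification (1)--(2), which starts from the $38$ skew braces of size $12$ and the $400$ of size $36$ found by computer \cite{GV,Ve}. In Theorem \ref{ppqq} we use it to give $s(p^2q^2)$ by polynomials in $p$ and $q$, including the case $q=2$.

As in \cite{AB2}, we work with regular subgroups of the holomorph, but we do not go through the additive groups one by one. Crespo \cite[Section 2]{Cr3} describes coprime extensions by data subject to functional equations. For kernels of size $p^2$ we reduce these equations to the linear condition \eqref{module} and solve it completely (Section \ref{sec:ext}). For odd sizes the solutions depend on the quotient only through two groups of characters, and this separates the primes in \eqref{formula} (Section \ref{sec:count}). The non-solvable type is treated in Section \ref{sec:nonsolv} and the size $p^2q^2$ in Section \ref{sec:ppqq}. Remark \ref{checks} compares our results with the computer tables of \cite{BNY,Ve}.

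\section{Preliminaries}

Let $B$ be a skew brace. The maps $\lambda_a(b)=-a+a\circ b$ and $\rho_a(b)=a\circ b-a$ define two actions of $(B,\circ)$ by automorphisms of $(B,+)$. Reversing the addition gives the \emph{opposite} $B^{op}$ and exchanges $\lambda$ with $\rho$. A \emph{left ideal} is a $\lambda$-invariant subgroup of $(B,+)$. It is also a subgroup of $(B,\circ)$, and it is an \emph{ideal} if it is normal in both groups. We call $B$ \emph{trivial} if its two laws agree.

Given skew braces $A,C$ and a homomorphism $\theta:(C,\circ)\to\Aut(A)$, the skew brace $A\rtimes_\theta C$ of \cite{SV} has componentwise addition and $(a,c)\circ(b,d)=(a\circ\theta_c(b),c\circ d)$.

\subsection{Regular subgroups and Sylow ideals}

We view $\Hol(N)=N\rtimes\Aut(N)$ as a group of permutations of $N$.

\begin{theorem}\cite[Section 4]{GV}
Sending $\circ$ to the group of maps $b\mapsto a\circ b$ is a bijection from the skew braces with additive group $N$ to the regular subgroups of $\Hol(N)$. An automorphism of $N$ is an isomorphism between two of these skew braces if and only if it conjugates one subgroup onto the other.
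\end{theorem}

By \cite{DE}, a non-solvable group of cube-free order is $PSL_2(p)\times L$, where $p\geq5$ is prime and $L$ is solvable of odd order. In particular its order is divisible by $12$. The solvability statement in the next lemma is due to Tsang and Qin \cite{TQ}.

\begin{lemma}\label{sylow}
Let $N$ be a solvable group of cube-free order $n$.
\begin{itemize}
\item[(1)] Every subgroup of $\Hol(N)$ of cube-free order is solvable.
\item[(2)] If $n\neq1,12,36$ and $p$ is the largest prime factor of $n$, then $N$ has a unique $p$-Sylow subgroup, and it is an ideal of every skew brace with additive group $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Otherwise $\Aut(N)$ has a non-abelian simple subgroup $A$ of even order. Take a characteristic series of $N$ with factors $\Z_q$ or $\Z_q^2$. The group $A$ does not embed in $SL_2(q)$, which is solvable for $q=2$ and has a unique involution for odd $q$. So $A$ acts trivially on all factors, and hence it is solvable, a contradiction.

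(2) We claim that the $p$-Sylow subgroup $P$ of any solvable group of order $n$ is normal. If $p\leq3$, then $n$ divides $4$ or $18$ and this is clear. If $p\geq5$, let $M$ be a minimal normal subgroup. By induction $PM$ is normal. Since $p\nmid|GL_2(q)|$ for $q<p$, either $M\leq P$ or $P$ centralizes $M$, and the claim follows. In a skew brace, the $p$-Sylow subgroup of $N$ is therefore a left ideal. It is normal in the multiplicative group by (1) and the claim.
\end{proof}

Put $\Gamma_B=(B,+)\rtimes_\lambda(B,\circ)$. The subgroups $G=\{(0,b)\}$ and $D=\{(b,b)\}$ are copies of $(B,\circ)$, with $\Gamma_B=GD$ and $G\cap D=1$. The following lemma is known \cite{Da,Cr3}; we give a short argument in the style of \cite{BPP}.

\begin{lemma}\label{complement}
Let $P$ be an ideal of $B$ whose size is a power of $p$ and whose index $m$ is prime to $p$. Then $B$ has a sub-skew brace of size $m$.
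\end{lemma}

\begin{proof}
The group $\Gamma_B$ has the normal $p$-Sylow subgroup $\Gamma_P$. Choose $p$-complements $G_1\leq G$ and $D_1\leq D$. By the Schur--Zassenhaus theorem, $G_1\leq H$ and $D_1\leq H^{gd}$ for some $p$-complement $H$ of $\Gamma_B$ and some $g\in G$, $d\in D$. Replacing $H,G_1,D_1$ by $H^g,G_1^g,D_1^{d^{-1}}$, we get $H=D_1G_1$. Now $C=H\cap(B,+)$ has order $m$ and $H=CG_1$. Comparing first coordinates gives $C=\{b:(b,b)\in D_1\}$, so $C$ is a subgroup for both laws.
\end{proof}

\subsection{Notation}

We put
\[
X(B)=\Hom((B,\circ),\mathbb Q/\Z),\qquad Y(B)=X(B)\cap\Hom((B,+),\mathbb Q/\Z).
\]
Thus $Y(B)$ consists of the $\lambda$-invariant characters of $(B,+)$. Restriction to $G$ and $D$ identifies the linear characters of $\Gamma_B$ with the pairs $(l,r)\in X(B)^2$ such that $r-l\in Y(B)$.

A skew brace of size $p$ is trivial. By \cite{Ba} there are four of size $p^2$: the trivial ones $\Z_{p^2}$ and $\Z_p^2$, and those given by $x\circ y=x+y+xy$ on the commutative rings
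\[
R_1=p\Z/p^3\Z,\qquad R_2=\F_pe\oplus\F_pe^2\quad(e^3=0).
\]
The automorphisms of $R_1$ are the scalars congruent to $1$ modulo $p$. Those of $R_2$ are given by $e\mapsto te+se^2$ with $t\neq0$. We regard the trivial skew braces of size $p$ and $p^2$ as rings with zero product.

\section{Skew braces of size $mp$ and $mp^2$ with a $p$-Sylow ideal}\label{sec:ext}

Throughout this section $p$ is any prime, $C$ is any skew brace of size prime to $p$, $X=X(C)$ and $Y=Y(C)$. An \emph{extension} is a surjective homomorphism $B\to C$ whose kernel $P$ has size $p$ or $p^2$. An \emph{equivalence} is an isomorphism that induces the identity on $C$. Since $P$ is the unique $p$-Sylow subgroup of $(B,+)$, the isomorphism classes of the skew braces $B$ are the $\Aut(C)$-orbits on the equivalence classes.

Fix an embedding of $\Fbar^\times$ in $\mathbb Q/\Z$, so that the Frobenius map acts on $X$ as multiplication by $p$. An element, tuple or set of characters is \emph{rational} if it is invariant under this map. A rational character acts on $P$ through the $(p-1)$-th roots of unity. A \emph{flag} is a triple
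\[
(l,r,w)\in X^3\quad\text{with}\quad r-l\in Y,\quad w\in\{l,r\}.
\]
It is \emph{proper} if $l\neq r$.

\begin{theorem}\label{local}
The equivalence classes of extensions of $C$ correspond bijectively to the parameters in Table \ref{tab:ext}. The group $\Aut(C)$ acts on the parameters through its action on characters and representations, and it fixes $t$.
\end{theorem}

\begin{table}[H]
\centering\small
\begin{tabular}{c|c|l}
$P$ & Family & Parameters\\ \hline
$\Z_p$ or $\Z_{p^2}$ & I & a rational flag\\ \hline
$\Z_p^2$ & II & a rational unordered pair of flags, possibly equal\\
 & III & an ordered pair of distinct rational flags with the same $w$, the first one proper\\
 & IV & a rational set $\{w_1,w_2\}\subseteq X$ with $0\neq w_1-w_2\in Y$, and $t\in\F_p\setminus\{0,1\}$\\
 & V & a class of absolutely irreducible representations $\Gamma_C\to GL_2(p)$ and,\\
 & & for a fixed representative, one of the actions $\gamma$ of Lemma \ref{irred}\\ \hline
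$R_1$ & VI & a rational flag with $w=0$\\ \hline
$R_2$ & VII & a rational flag $(l,r,w)$ and an element $w'\in\{2w,\,l+r\}$
\end{tabular}
\caption{The extensions of $C$.}\label{tab:ext}
\end{table}

Together with Lemma \ref{sylow}, this gives Theorem \ref{main}(1). The case $P=\Z_p$ is in \cite{CGRV}, and cyclic kernels are treated in \cite{Cr3}. The rest of the section is the proof.

Suppose that $\Gamma_C$ acts on an abelian group $P$. Write $\alpha_c$, $\lambda_c$ and $\rho_c=\alpha_c\lambda_c$ for the actions of $(c,0)$, $(0,c)$ and $(c,c)$. Let $N=P\rtimes_\alpha(C,+)$, on which $\lambda_c$ acts componentwise. An automorphism $\beta$ of $P$ that commutes with $\alpha$ extends to $N$ by the identity on $C$. For $c\in C$ and $y,y'\in P$ we define elements of $\Hol(N)$ by
\[
T_c:b\mapsto c+\lambda_c(b),\qquad [y',\beta,y]:b\mapsto y'+\beta(b)+y.
\]
They satisfy $T_cT_d=T_{c\circ d}$ and
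\begin{equation}\label{rules}
[y',\beta,y][z',\delta,z]=[y'+\beta z',\,\beta\delta,\,y+\beta z],\qquad
T_c[y',\beta,y]T_c^{-1}=[\rho_cy',\,\lambda_c\beta\lambda_c^{-1},\,\lambda_cy].
\end{equation}

Now let $B$ be an extension. By Lemma \ref{complement} we may assume that $C\leq B$. Then $\Gamma_C$ acts on $(P,+)$ and $(B,+)=N$. Let $\gamma_c$ be conjugation by $c$ on $(P,\circ)$, and put $\beta_x(y)=y+xy$ for $x,y\in P$. The next lemma is a symmetric form of the equations in \cite[Section 2]{Cr3}.

\begin{lemma}\label{cocycle}
There are maps $u,u':P\to P$ with $u+u'=\mathrm{id}$ such that, for $x\in P$, the map $b\mapsto x\circ b$ is $[u'(x),\beta_x,u(x)]$. Both satisfy the cocycle identity $u(x\circ y)=u(x)+\beta_xu(y)$, and
\begin{equation}\label{equiv}
u\gamma_c=\lambda_cu,\qquad u'\gamma_c=\rho_cu',\qquad\lambda_c(xy)=\gamma_c(x)\lambda_c(y).
\end{equation}
\end{lemma}

\begin{proof}
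The automorphism $\lambda_x$ is trivial on $N/P$, so its restriction $\beta_x$ to $P$ commutes with $\alpha$. Then $\lambda_x\beta_x^{-1}$ is trivial on $P$ and on $N/P$. By coprimality it is $b\mapsto-u(x)+b+u(x)$ for a unique $u(x)$ in the additive commutator $P_0=[P,C]$. Put $u'(x)=x-u(x)$.

Since $\alpha$ has no non-zero fixed point on $P_0$, an expression $[y',\beta,y]$ with $y\in P_0$ is unique. Moreover $P_0$ is invariant under $\beta_x$ and $\lambda_c$. So the identities follow from \eqref{rules}; the last one says that $\beta_{\gamma_c(x)}=\lambda_c\beta_x\lambda_c^{-1}$.
\end{proof}

\subsection{Extensions with trivial kernel}

Here $P$ is a trivial skew brace. We call \emph{module} a pair formed by an action of $\Gamma_C$ and an action $\gamma$ of $(C,\circ)$ on $P$ for which there exists an endomorphism $U$ of $P$ with
\begin{equation}\label{module}
U\gamma_c=\lambda_cU,\qquad(1-U)\gamma_c=\rho_c(1-U)\qquad\text{for all }c\in C.
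\end{equation}
The map $U$ is not part of the data. (Triples of actions are used to describe general extensions in \cite{RY}.)

\begin{lemma}\label{modules}
The equivalence classes of extensions with kernel isomorphic to $P$ correspond bijectively to the isomorphism classes of modules.
\end{lemma}

\begin{proof}
An extension gives a module, with $U=u$. Since $P$ acts trivially on itself, $\alpha$, $\lambda$ and $\gamma$ do not depend on the complement. They determine the extension, because they determine both groups and the identification $c\circ x=c+\lambda_c(x)$ between them.

Conversely, given a module, the maps $T_c[(1-U)x,1,Ux]$ form a group isomorphic to $P\rtimes_\gamma(C,\circ)$ by \eqref{rules}. They send $0$ to $c+\lambda_c(x)$, so the group is regular. It defines an extension with the given module.
\end{proof}

If $P$ is cyclic, then $\lambda,\rho,\gamma$ are given by rational characters $l,r,w$. One of $U$ and $1-U$ is a unit, so \eqref{module} can be solved if and only if $w\in\{l,r\}$. This is family I. Let now $P=\Z_p^2$.

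\begin{lemma}\label{red}
The modules on which $\Gamma_C$ is not absolutely irreducible form the families II, III and IV.
\end{lemma}

\begin{proof}
We first work over $\Fbar$; this does not affect the solvability of the linear system \eqref{module}. The space is a sum of lines $V_1\oplus V_2$ on which $\Gamma_C$ acts by characters $z_i=(l_i,r_i)$. The map $(U,1-U)$ embeds $\gamma$ in $\lambda\oplus\rho$. So the space is also a sum of lines $W_1\oplus W_2$ on which $\gamma$ acts by characters $w_j$. Condition \eqref{module} says that $W_j$ lies in the sum of the $w_j$-eigenspaces of $\lambda$ and $\rho$, that is,
\[
W_j\subseteq\bigoplus_{i\,:\,w_j\in\{l_i,r_i\}}V_i\qquad(j=1,2).
\]
If the lines can be chosen with $V_i=W_i$, the module is described by the unordered pair of flags $(z_i,w_i)$. This happens whenever $z_1=z_2$ or $w_1=w_2$. In the remaining cases the lines are canonical, and three or four of them are distinct.

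If three are distinct, there is a unique numbering with $V_1=W_1$. The condition is that $\{l_1,r_1\}=\{w_1,w_2\}$ and $w_2\in\{l_2,r_2\}$. Since $GL_2$ is $3$-transitive on lines, the ordered pair of flags $(z_1,w_2)$, $(z_2,w_2)$ is a complete invariant.

If four are distinct, the condition is that $z_1=(w_1,w_2)$ and $z_2=(w_2,w_1)$ after renumbering. The only further invariant is the cross-ratio of the lines. We take it in the form $t=\operatorname{tr}(\pi\pi')\neq0,1$, where $\pi$ and $\pi'$ are the projections onto $V_1$ and $W_1$ given by the two decompositions. As $\operatorname{tr}((1-\pi)(1-\pi'))=t$, it does not depend on the order of $w_1,w_2$.

The automorphism group of a module over $\Fbar$ is the unit group of an algebra, so it is connected. By Lang's theorem, the classes over $\F_p$ correspond bijectively to the Frobenius-invariant classes over $\Fbar$. These are the ones with rational parameters and $t\in\F_p$.
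\end{proof}

\begin{lemma}\label{irred}
Fix an absolutely irreducible action of $\Gamma_C$ on $\Z_p^2$. The actions $\gamma$ that make it a module are:
\begin{itemize}
\item[(i)] $\gamma_c=(1+h)\lambda_c(1+h)^{-1}$, where $1+h$ is invertible and $h\lambda_c=\rho_ch$ for all $c$;
\item[(ii)] the same with $\lambda$ and $\rho$ exchanged;
\item[(iii)] the actions that agree with $\lambda$ on a $\lambda$-invariant line and with $\rho$ on a different, $\rho$-invariant line.
\end{itemize}
Distinct actions $\gamma$ give non-isomorphic modules.
\end{lemma}

\begin{proof}
If $U$ is invertible, \eqref{module} is equivalent to (i) with $h=U^{-1}-1$. If $1-U$ is invertible we get (ii) in the same way. Otherwise $U$ is a projection of rank one, and \eqref{module} is equivalent to (iii) for its image and its kernel. The last claim holds by Schur's lemma.
\end{proof}

\subsection{Extensions with non-trivial kernel}

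\begin{lemma}\label{nontriv}
The extensions with kernel $R_1$ and $R_2$ form the families VI and VII.
\end{lemma}

\begin{proof}
Let $Z=P^2$, which is also the annihilator of $P$. Each $\alpha_c$ is a scalar: for $R_2$, it has order prime to $p$ and commutes with the transvection $\beta_e$. So the last identity of \eqref{equiv} holds for $\rho$ as well. It shows that $\lambda,\rho,\gamma$ preserve $Z$ and that their characters have the form
\begin{equation}\label{two}
(l,r,w)\ \text{ on }P/Z,\qquad(l+w,r+w,w')\ \text{ on }Z.
\end{equation}
These characters are rational. They do not depend on the complement, since $P$ acts trivially on $P/Z$ and on $Z$. For $R_1$ the action $\lambda$ is scalar, whence $w=w'=0$. We show that both triples are flags and that each such choice comes from exactly one extension. This suffices: when the first triple is a flag, the second is one if and only if $w'\in\{2w,l+r\}$.

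Suppose that $l=r$. Then $P_0=0$, so $u=0$, $\gamma=\rho=\lambda$ and $B=P\rtimes_\lambda C$. Up to conjugation in $\Aut(P)$, the action $\lambda$ is trivial for $R_1$, and for $R_2$ it is diagonal in the basis $e,e^2$ with characters $w,2w$. We call these extensions \emph{standard}.

Suppose that $l\neq r$. Then $p$ is odd, and $\xi\mapsto\xi+\xi^2/2$ is an isomorphism $(P,+)\to(P,\circ)$. We use it to regard $u,u'$ as functions of $\xi$, and $\gamma$ as an action on $(P,+)$. The cocycle identity becomes $u(\xi+\eta)=u(\xi)+u(\eta)+\xi u(\eta)$. So $\xi u(\eta)$ is symmetric, hence biadditive, and $U\xi=u(\xi)-\frac12\xi u(\xi)$ is additive. It satisfies $\xi U\eta=\eta U\xi$, which is equivalent to $U(Z)\subseteq Z$. In the same way $u'$ gives $U'=1-U$, and \eqref{equiv} yields \eqref{module}. Passing to $P/Z$ and to $Z$ shows that the triples \eqref{two} are flags. The regular subgroup of $B$ is generated by the $T_c$ and the maps
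\begin{equation}\label{tau}
\tau(\xi)=\left[U'\xi+\tfrac12\xi U'\xi,\ \beta_\xi,\ U\xi+\tfrac12\xi U\xi\right].
\end{equation}

Conversely, given the flags \eqref{two}, let $\lambda,\rho,\gamma$ be diagonal in the basis $e,e^2$ with these characters. Let $U=\operatorname{diag}(s,s')$, where an entry is $1$ if the third term of the corresponding flag equals its first term, and $0$ otherwise. For $R_1$ take the corresponding scalars. By \eqref{rules}, $\tau$ is a homomorphism and $T_c\tau(\xi)T_c^{-1}=\tau(\gamma_c\xi)$. As $\tau(\xi)$ sends $0$ to $\xi+\xi^2/2$, the $T_c\tau(\xi)$ form a regular subgroup. It defines an extension with the given invariants, which we call \emph{standard}.

It remains to compare $B$ with the standard extension. Distinct $(p-1)$-th roots of unity differ by a unit. So \eqref{module} forces $U$ to be the standard scalar for $R_1$, and to induce $s$ on $P/Z$ and $s'$ on $Z$ for $R_2$. In the latter case we may choose the generator $e$ to be an eigenvector of $\lambda$, and then choose an eigenvector $\hat e\in e+Z$ of $\gamma$. Write
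\[
U\hat e=se+je^2,\qquad U'\hat e=(1-s)e+j'e^2.
\]
If $j\neq0$, then \eqref{module} gives $w=l+w$. So $\lambda$ fixes $e$, and $[0,1,je]$ commutes with every $T_c$. Conjugation by this element replaces $U\xi$ by $U\xi-j\xi e$ in \eqref{tau}, and hence $j$ by $0$. Conjugation by $[j'e,1,0]$ removes $j'$ in the same way. Afterwards $\tau(\hat e)$ and $\tau(e^2)$ are the elements $\tau(e)$ and $\tau(e^2)$ of the standard extension. So the two regular subgroups are conjugate by an element that preserves each coset of $P$. After multiplying it by a suitable $\tau(\xi)$, as in \cite[Lemma 2.1]{BNY}, this element fixes $0$ and is an equivalence.
\end{proof}

This completes the proof of Theorem \ref{local}.

\section{Enumeration of skew braces of odd cube-free size}\label{sec:count}

We begin by defining the factors in \eqref{formula}. Let $Y\leq X$ be finite abelian groups, let $\Aut(X,Y)$ be the group of automorphisms of $X$ that preserve $Y$, and let $g\in\Aut(X,Y)$. Fix a prime $p$. The free abelian group $\Delta=\langle F,g\rangle$ acts on the $p'$-part $X_{p'}$, with $F$ acting as multiplication by $p$. Put $\Delta_0=\Delta$. The subgroups of index two are
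\[
\Delta_1=\langle F,g^2\rangle,\qquad\Delta_2=\langle F^2,g\rangle,\qquad\Delta_3=\langle F^2,gF^{-1}\rangle.
\]
Let $x_i$ and $y_i$ be the numbers of fixed points of $\Delta_i$ on $X_{p'}$ and $Y_{p'}$. Let $k_i$ be the number of those fixed points in $X_{p'}$ whose class modulo $Y$ is fixed by $\Delta$. If $|X|$ is odd, splitting into eigenspaces of $\Delta/\Delta_i$ gives $k_i=x_0y_i/y_0$. We omit the subscript $0$ and put
\[
f_i=x_i(2y_i-1),\qquad u_i=(x_i-1)(2y_i-1),\qquad v_i=2y_i-2,\qquad d=xy-4x+k_1+k_2+k_3.
\]
Three more quantities depend on the restriction $h$ of $g$ to the $p$-part $X_p$.
\begin{itemize}
\item If $X_p\cong\Z_p$, then $\sigma=2$ when $h$ is a square in $\Z_p^\times$, and $\sigma=0$ otherwise.
\item If $|X_p|=p^2$, call an $h$-invariant subgroup $L$ of order $p$ \emph{special} when the scalar by which $h$ acts on $X_p/L$ is the square of the one by which it acts on $L$. Then $\kappa$ is $p-1$ times the number of special subgroups that contain $Y_p$.
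\item If $X_p\cong\Z_p^2$, then $\ell_i$ is the number of lines of $X_p\otimes\Fbar$ fixed by $\Delta_i$, where $F$ acts as the Frobenius map.
\end{itemize}

\begin{table}[H]
\centering\small
\begin{tabular}{c|c|l}
$(X_p,Y_p)$ & $p^2\nmid n$ & $p^2\mid n$\\ \hline
$(0,0)$ & $u$ & $\frac12(u^2+2u+u_1+u_2+u_3)+(x-2)v(v+1)+\frac{p-2}2(d-v)$\\
$(\Z_p,0)$ & $v$ & $v\left(u+2v+\sigma+\frac{p-2}2\right)$\\
$(\Z_p,\Z_p)$ & $1$ & $u+v$\\ \hline
$(\Z_{p^2},0)$ & - & $v(1+\kappa)$\\
$(\Z_{p^2},\Z_p)$ & - & $\kappa$\\
$(\Z_{p^2},\Z_{p^2})$ & - & $1$\\ \hline
$(\Z_p^2,0)$ & - & $v(1+\kappa)+\frac12v(v-1)\ell(\ell-1)+\frac12\sum_{i=1}^3(v_i-v)(\ell_i-\ell)$\\
$(\Z_p^2,\Z_p)$ & - & $\kappa+v(\ell-1)$\\
$(\Z_p^2,\Z_p^2)$ & - & $1$
\end{tabular}
\caption{The factor $m_p(g)$.}\label{tab:local}
\end{table}

In the next two lemmas $C$ has size prime to $p$, the pair $(X_{p'},Y_{p'})$ is $(X(C),Y(C))$, and $g$ acts on it as some $\varphi\in\Aut(C)$ does. Then $\Delta_i$ fixes $f_i$ flags: the zero flag, $v_i$ other flags with $w=0$, and $u_i$ flags with $w\neq0$.

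\begin{lemma}\label{fixed}
The number of classes of extensions with $|P|=p^2$ that lie outside family V and are fixed by $\varphi$ is
\[
M(g)=\tfrac12(f^2+f_1+f_2+f_3)+(2y-1)(f+1)+\tfrac{p-2}2\,d.
\]
\end{lemma}

\begin{proof}
We count the $\Delta$-invariant parameters. An invariant unordered pair consists of fixed points or is an orbit with stabilizer $\Delta_1$, $\Delta_2$ or $\Delta_3$. So family II gives $\frac12f(f+1)+\frac12\sum_{i=1}^3(f_i-f)$. In the same way, family IV has $\frac12x(y-1)+\frac12\sum_{i=1}^3(k_i-x)=d/2$ invariant sets $\{w_1,w_2\}$. The families I, III, VI and VII give $f$, $xv^2$, $2y-1$ and $f+xv$. The sum is $M(g)$.
\end{proof}

A \emph{marking} of an extension $B$ is an isomorphism from $(X_p,Y_p)$ to $(X(B)_p,Y(B)_p)$. We consider marked extensions up to equivalences that respect the markings. Such a class is \emph{fixed} by $(\varphi,h)$ if some automorphism of $B$ induces $\varphi$ on $C$ and $h$ on $X_p$.

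\begin{lemma}\label{marked}
Let $n=|C|p^\nu$ with $\nu\in\{1,2\}$. Assume that $\nu=1$, or $n$ is odd, or $n=4$. Then $(\varphi,h)$ fixes exactly $m_p(g)$ classes of marked extensions of size $n$.
\end{lemma}

\begin{proof}
For $n=4$ the four skew braces have the pairs $(\Z_4,\Z_4)$, $(\Z_2^2,\Z_2^2)$, $(\Z_2^2,\Z_2)$ and $(\Z_4,\Z_2)$, and each induces all the automorphisms of its pair. This agrees with the table, so assume $n\neq4$.

By coprimality, restriction identifies $X(B)_p$ with the $\gamma$-invariant characters of $(P,\circ)$. It identifies $Y(B)_p$ with the characters of $(P,+)$ that are invariant under $\Gamma_C$ and vanish on $P^2$.

(i) \emph{$P$ is trivial and $X_p$ is cyclic.} Scalars are automorphisms of every module, so all markings are equivalent. We only have to sort the invariant parameters by the pair $(X(B)_p,Y(B)_p)$. Family I contributes $u$, $v$ and $1$ to $(0,0)$, $(P,0)$ and $(P,P)$. Family V is empty when $n$ is odd, because $|\Gamma_C|$ is then odd. The others contribute as follows.
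\begin{center}\small
\begin{tabular}{c|c|c|c}
Family & $(0,0)$ & $(\Z_p,0)$ & $(\Z_p,\Z_p)$\\ \hline
II & $\frac12(u^2-2u+u_1+u_2+u_3)$ & $uv$ & $u$\\
III & $(x-2)v^2$ & $2v^2-v$ & $v$\\
IV & $\frac{p-2}2(d-v)$ & $\frac{p-2}2v$ & $0$
\end{tabular}
\end{center}
Indeed, in the notation of Lemma \ref{red}, family III has $v^2$ invariant parameters with $w_1=0$ and $v^2$ with $w_2=0$, and $z_2=(0,0)$ for $v$ of the latter. In family IV, exactly $y-1=v/2$ invariant sets contain $0$.

(ii) \emph{$P$ is trivial and $X_p\cong\Z_p^2$.} Now $\gamma$ is trivial, we are in family II, and the marking identifies $P$ with the dual of $X_p$. If the two flags are equal, all markings are equivalent. This contributes $1$ when $Y_p=X_p$ and $v$ when $Y_p=0$. Otherwise a marked class is a Frobenius-invariant set of two distinct lines of $X_p\otimes\Fbar$ labelled by distinct flags with $w=0$, and it is fixed when this set is $\Delta$-invariant. If one label is zero, its line is $Y_p$, and there are $v(\ell-1)$ invariant sets. If no label is zero, then $Y_p=0$, and the number of invariant sets is
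\[
\tfrac12v(v-1)\ell(\ell-1)+\tfrac12\textstyle\sum_{i=1}^3(v_i-v)(\ell_i-\ell).
\]

(iii) \emph{$P$ is $R_1$ or $R_2$.} Take $B$ standard, with invariant parameters. A ring automorphism of $P$ that commutes with $\lambda$ (and with $U$, if $l\neq r$) extends to a self-equivalence of $B$. This applies to all ring automorphisms if $w=w'=0$, and in any case to the automorphisms $e\mapsto te$ of $R_2$. Every automorphism of $B$ restricts to a ring automorphism of $P$. Hence $\Aut(B)$ and the self-equivalences induce the same group $H$ on $X(B)_p$. The number of fixed marked classes over $B$ is therefore the number of markings that carry $h$ into $H$, divided by $|H|$.

If $w=w'=0$, then $|X(B)_p|=p^2$, and $H$ consists of the automorphisms for which $Z^\perp$ is special. The number above is then $\kappa$. For each of $R_1$ and $R_2$ we have the zero flag, with $Y(B)_p=Z^\perp$, and $v$ other flags, with $Y(B)_p=0$.

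In all other cases $P=R_2$ and $Y(B)_p=0$. There are $v$ parameters with $w=0\neq w'$. For them $H=\Z_p^\times$, so they contribute $v$ to $(\Z_p,0)$. As $|X|$ is odd, $w\neq0=w'$ means that $r=-l$ is a non-zero element of $Y$, which again gives $v$ parameters. For them $H$ is the group of squares, so they contribute $\sigma v$ to $(\Z_p,0)$. The remaining $f+xv-(3v+1)=u+(x-2)v$ parameters contribute to $(0,0)$.

The sum of the contributions (i)--(iii) is Table \ref{tab:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix $(X,Y)$. Let $\mathcal S$ be the set of isomorphism classes of pairs $(B,\iota)$, where $|B|=n$ and $\iota:(X,Y)\to(X(B),Y(B))$ is an isomorphism. The orbits of $\Aut(X,Y)$ on $\mathcal S$ are the isomorphism classes of skew braces of size $n$ with this pair of character groups. By Burnside's lemma it suffices to prove that $g$ has $\prod_{q\mid n}m_q(g)$ fixed points on $\mathcal S$. We use induction, starting from $n=1$.

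Since $12\nmid n$, Lemma \ref{sylow} applies to every $B$. Dividing by the $p$-Sylow ideal gives an equivariant map from $\mathcal S$ to the analogous set $\mathcal S'$ for $m$ and $(X_{p'},Y_{p'})$. For $q<p$ the factor $m_q(g)$ does not involve $X_p$. Indeed, $p\nmid q^2-1$ unless $(q,p)=(2,3)$, and in that case $4\nmid n$ and only $x=y=1$ is used. So $g$ has $\prod_{q\mid m}m_q(g)$ fixed points on $\mathcal S'$.

The fibre over $(C,\iota')\in\mathcal S'$ is the set of classes of marked extensions of $C$, modulo the automorphisms $\varphi_0$ of $C$ that act trivially on $X(C)$. By Lemma \ref{marked}, $(\varphi_0,1)$ fixes as many classes as the identity does, so it acts trivially. Thus the fibre is the set of marked classes itself. If $g$ fixes $(C,\iota')$, it acts on $X(C)$ as some $\varphi\in\Aut(C)$. By Lemma \ref{marked} it then has $m_p(g)$ fixed points in the fibre.
\end{proof}

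\section{Skew braces of cube-free size and non-solvable type}\label{sec:nonsolv}

In this section $B$ has cube-free size and additive group $S\times L$, where $S=PSL_2(p)$ with $p\geq5$ and $|L|$ is odd. We write $S$ multiplicatively, inside $\Aut(S)=PGL_2(p)$. This group acts on the projective line, and $R\cong\Z_p$ denotes the $p$-Sylow subgroup fixing $\infty$.

We use Dickson's classification (see \cite{COT}). A subgroup of $PGL_2(p)$ of order divisible by $p$ contains $S$ or fixes a point. Any other subgroup lies in a dihedral group of order $2(p\pm1)$ or is isomorphic to $A_4$, $S_4$ or $A_5$. Each subgroup $K$ in Table \ref{tab:fact} is unique up to conjugation.

\begin{table}[H]
\centering\small
\begin{tabular}{c|l|l}
$p$ & $K$ & $|H|$\\ \hline
any & cyclic, regular on the projective line & $p(p-1)$\\
any & dihedral, regular on the projective line & $p(p-1)$ if $p\equiv1\pmod4$, else $p(p-1)/2$\\
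$5,\ 11$ & $A_4$ & $5,\ 55$\\
$11,\ 29,\ 59$ & $A_5$ & $11,\ 29\cdot7,\ 59\cdot29$
\end{tabular}
\caption{The data defining $\Sigma_K$.}\label{tab:fact}
\end{table}

Let $H$ be the subgroup of the indicated order that fixes $\infty$. Then $H\cap K=1$ and $KH=KS=HS$. So the maps $y\mapsto kyh^{-1}$, with $k\in K$, $h\in H$ and $kS=hS$, form a regular subgroup of $\Hol(S)$. We call its skew brace $\Sigma_K$.

One more construction is needed for $p=11$. Fix $K\cong A_5$ and let $E\cong\Z_5$ be the stabilizer of $\infty$ in $K$. Let $J$ be a skew brace with additive group $R\times L$ in which $R$ and $L$ are left ideals and $\lambda$ acts non-trivially on $R$. As $|J|$ is odd, each $\lambda_j$ acts on $R$ as a unique $e_j\in E$. Since $R$ is abelian, $j=(x,l)\mapsto x^{-1}e_j$ is a homomorphism $(J,\circ)\to RE$. So $K\times(J,\circ)$ acts on $S\times L$ by
\begin{equation}\label{exc}
(y,z)\mapsto\left(k\,y\,e_j^{-1}x,\ l+\lambda_j(z)\right),\qquad k\in K,\quad j=(x,l)\in J.
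\end{equation}
The action is regular, because $S=KR$ and $K\cap R=1$. We call its skew brace $B(J)$. Taking $k=e_j$ shows that $J$ is the left ideal $R\times L$ of $B(J)$.

\begin{theorem}\label{nonsolv}
Exactly one of $B$ and $B^{op}$ is isomorphic to a member of one of the following disjoint families. In (a) and (b), $L$ carries any skew brace structure.
\begin{itemize}
\item[(a)] $S\rtimes_\theta L$, where $S$ is trivial and $\theta:(L,\circ)\to S$ is a homomorphism.
\item[(b)] $L\rtimes_\theta\Sigma_K$, where $\theta:(\Sigma_K,\circ)\to\Aut(L,+,\circ)$ is a homomorphism.
\item[(c)] $B(J)$, where $p=11$.
\end{itemize}
The $\Sigma_K$ are pairwise non-isomorphic. Two members of (a), or of (b), are isomorphic if and only if some isomorphisms between their factors carry one $\theta$ to the other. Finally, $B(J)\cong B(J')$ if and only if some isomorphism $J\to J'$ preserves $L$ and acts on $R$ as an element of $E$.
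\end{theorem}

\begin{proof}
The subgroups $S$ and $L$ are characteristic. So they are left ideals, and $(B,\circ)$ acts on $S\times L$ componentwise. As in \cite{BC,Ts}, we consider the homomorphisms $f(b)=\lambda_b|_S$ and $g(b)=\rho_b|_S$ from $(B,\circ)$ to $PGL_2(p)$, with images $H$ and $K$. For $b=(s,l)$ we have $g(b)=sf(b)$, and $b$ acts on $S$ by $y\mapsto g(b)yf(b)^{-1}$. Hence $KH=KS=HS$. Passing to $B^{op}$ exchanges $H$ and $K$.

Suppose first that one of them contains $S$, say $K$. Then $K=S$, because $8$ divides $|PGL_2(p)|$. So $(B,\circ)=A\times M$, where $g$ maps $A$ isomorphically onto $S$ and $|M|$ is odd. By Lemma \ref{sylow}(1), $A$ acts trivially on $L$, hence freely on $S$. Every automorphism of $S$ fixes a non-trivial element. So $f(A)\neq1$ would give $f(a)=g(a)$ for some non-trivial $a\in A$, contradicting freeness. Thus $A$ consists of the left translations by $S$. This means that $S\leq\ker\lambda$, and we are in case (a), with $|H|$ odd.

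Otherwise we may assume that $p$ divides $|H|$ and that $H$ fixes $\infty$. Then $K$ is transitive on the projective line and has cube-free order. So either $K$ is regular and cyclic or dihedral, or it is dihedral of order $2(p+1)$, or $K\cong A_4$ with $p\in\{5,11\}$, or $K\cong A_5$ with $p\in\{11,19,29,59\}$. The image $Q$ of $(f,g)$ projects onto $H$ and onto $K$, is transitive on $S$, and lies in
\[
\widetilde Q=\{(h,k)\in H\times K:hS=kS\},\qquad|\widetilde Q|=|S|\,|H\cap K|.
\]
Note that $|H\cap K|$ divides $|K|/(p+1)$.

(i) Let $H\cap K=1$, so that $|H|=|KS|/|K|$. If $K$ is dihedral of order $2(p+1)$, then $H\leq S$, contradicting $HS=KS$. If $p=19$ and $K\cong A_5$, then $H$ has order $57$ and contains every element of order $3$ fixing $\infty$, so it meets $K$. Hence $(H,K)$ appears in Table \ref{tab:fact}, and $Q=\widetilde Q$ is regular. Therefore the left ideal $S$ is $\Sigma_K$, and $\lambda_l$ is trivial on $S$ for $l\in L$. For $s\in S$ we get $s\circ l=s+\lambda_s(l)=\lambda_s(l)\circ s$. So $\lambda_s|_L$ preserves both laws, and we are in case (b).

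(ii) Let $|H\cap K|=2$. Then $8$ divides $|\widetilde Q|$, so $Q$ has index two in $\widetilde Q$. If $K$ is $A_4$ or $A_5$, it has no subgroup of index two. Then $\widetilde Q=H\times K$ and $1\times K\leq Q$, which forces $Q=\widetilde Q$. If $K$ is dihedral of order $2(p+1)$, then $p\equiv5\pmod8$ and $|H|=p(p-1)$. A $2$-Sylow subgroup of $Q$, which has order $4$, would map onto both $\Z_4$ and $\Z_2^2$. So this case does not occur.

(iii) Let $|H\cap K|>2$. Then $K\cong A_5$ and $p\in\{11,19\}$. Since $H$ is solvable, $Q=H\times K$. For $p=19$ its order is divisible by $27$, so $p=11$ and $H=RE$. The simple factor $A$ of $(B,\circ)$ satisfies $g(A)=K$ and $f(A)=1$, and it acts trivially on $L$. So it consists of the left translations by $K$. As $H$ normalizes $R$ and acts non-trivially on it, $J=R\times L$ is a left ideal of the required kind. By orders, $(B,\circ)=AJ$. For $j=(x,l)\in J$ the element $g(j)=xf(j)$ lies in $H\cap K=E$, so $f(j)=x^{-1}e_j$. Hence $(B,\circ)$ acts by \eqref{exc}, and we are in case (c).

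An isomorphism restricts to $S$ and to $L$, and it conjugates the pair $(H,K)$. This pair distinguishes the three families and their opposites, as well as the different $\Sigma_K$. The criterion for (a) and (b) follows, since $\theta$ is the action of one factor on the other by $\lambda$. In case (c), the restriction to $S$ normalizes $R$ and $K$. As $K$ is its own normalizer in $PGL_2(11)$, this restriction lies in $E$. Conversely, an isomorphism $J\to J'$ as in the statement extends to $S\times L$ and conjugates one group \eqref{exc} onto the other.
\end{proof}

This proves Theorem \ref{main}(2).

\section{The number of skew braces of size $p^2q^2$}\label{sec:ppqq}

The value $s(36)=400$ is known \cite{Ve}. The following theorem gives all the others.

\begin{theorem}\label{ppqq}
Let $p\geq5$ be a prime. Then
\[
s(4p^2)=\begin{cases}10p+661,&\text{if }p\equiv1\pmod4,\\ 8p+333,&\text{if }p\equiv3\pmod4.\end{cases}
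\]
Let $q<p$ be an odd prime. Put $\varepsilon=1$ if $q\equiv1\pmod4$ and $\varepsilon=0$ otherwise. If $q\nmid p^2-1$, then $s(p^2q^2)=16$. In the remaining cases $s(p^2q^2)=\varepsilon+\frac12\Omega$, where
\[
\Omega=\begin{cases}
12q^4+20q^3+42q^2+33q+63+p(q^2+4q+3),&\text{if }q\,\|\,p-1,\\
4q^6+8q^5+16q^4+33q^3+37q^2+36q+64+p(3q^2+3q+4),&\text{if }q^2\mid p-1,\\
2q^2+11q+31+p(q+5),&\text{if }q\,\|\,p+1,\\
8q^2+12q+26+p(q+7),&\text{if }q^2\mid p+1.
\end{cases}
\]
\end{theorem}

\begin{proof}
We apply Theorem \ref{main}(1) to the four skew braces $C$ of size $q^2$, allowing $q=2$. By Lemma \ref{fixed}, the number of orbits outside family V is the average of $M(g)$ over $\Aut(C)$.

Let $q$ be odd, so that family V is empty and $k_i=xy_i/y$. Let $x^\pm$ and $y^\pm$ be the orders of the $(\pm1)$-eigenspaces of $g$ on the $(p^2-1)$-torsion of $X(C)$ and $Y(C)$. If all are $1$, then $M(g)=4$, which settles the case $q\nmid p^2-1$. Otherwise
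\[
(x,x_1,x_2,x_3)=\begin{cases}(x^+,\,x^+x^-,\,x^+,\,x^+),&\text{if }q\mid p-1,\\(1,\,1,\,x^+,\,x^-),&\text{if }q\mid p+1,\end{cases}
\]
and likewise for $y$. The next table gives, for $q^2\mid p^2-1$, the proportion of $\Aut(C)$ having each non-zero value of $\log_q(x^+,y^+;x^-,y^-)$. If $q\,\|\,p^2-1$, replace each $2$ by $1$ in the first two rows.
\begin{center}\small
\begin{tabular}{c|l}
$C$ & Values and proportions\\ \hline
$\Z_{q^2}$ & $(2,2;0,0)$, $(0,0;2,2)$: $\frac1{q(q-1)}$ each;\quad $(1,1;0,0)$, $(0,0;1,1)$: $\frac1q$ each\\
$R_1$ & $(2,1;0,0)$: $\frac1q$;\quad $(1,1;0,0)$: $\frac{q-1}q$\\
$\Z_q^2$ & $(2,2;0,0)$, $(0,0;2,2)$: $\frac1{|GL_2(q)|}$ each;\quad $(1,1;0,0)$, $(0,0;1,1)$: $\frac{q^2-2q-1}{q(q-1)^2}$ each;\quad $(1,1;1,1)$: $\frac1{(q-1)^2}$\\
$R_2$ & $(2,1;0,0)$: $\frac1{q(q-1)}$;\quad $(1,1;0,0)$: $\frac1q$;\quad $(1,0;1,1)$: $\frac1{q-1}$;\quad $(0,0;1,0)$: $\frac{2\varepsilon}{q-1}$
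\end{tabular}
\end{center}
The third row comes from the conjugacy classes of $GL_2(q)$. For the last row, note that $e\mapsto te+se^2$ has eigenvalues $t$ on $Y$ and $t^2$ on $X/Y$. Substituting in $M$, we find that twice its average is as follows.
\begin{center}\small
\begin{tabular}{l|l|l}
$C$ & $q\mid p-1$ & $q\mid p+1$\\ \hline
$\Z_{q^2}$, $q\,\|\,p^2-1$ & $4q^3+8q^2+7q+17+p(q+1)$ & $4q+6+2p$\\
$R_1$, $q\,\|\,p^2-1$ & $4q^4+4q^3-3q^2+5q-2+p(q^2-q)$ & $2q^2-3q+9+p(q-1)$\\
$\Z_{q^2}$, $q^2\mid p^2-1$ & $4q^6+4q^5+8q^4+12q^3+11q^2+6q+19+p(q+1)^2$ & $4q^2+8q+4p$\\
$R_1$, $q^2\mid p^2-1$ & $4q^5+9q^3-11q^2+9q-3+p(2q^2-3q+1)$ & $4q^2-6q+10+p(q-1)$\\
$\Z_q^2$ & $4q^4+8q^3+22q^2+19q+23+p(q+3)$ & $4q+10+2p$\\
$R_2$ & $4q^4+4q^3+15q^2+2q+25+2\varepsilon+p(3q-1)$ & $6q+6+2\varepsilon+2p$
\end{tabular}
\end{center}
In each case the four relevant entries add up to $\Omega+2\varepsilon$.

Let $q=2$. Now $|X/Y|\leq2$, so $k_i=x_i$. The group $\Aut(C)$ is $S_3$ for $\Z_2^2$ and has order two otherwise. The values of $M(g)$, starting with the identity, are the following.
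\begin{center}\small
\begin{tabular}{c|c|l|l}
$C$ & $(X,Y)$ & $p\equiv1\pmod4$ & $p\equiv3\pmod4$\\ \hline
$\Z_4$ & $(\Z_4,\Z_4)$ & $6p+625$, $2p+55$ & $2p+55$, $2p+55$\\
$\Z_2^2$ & $(\Z_2^2,\Z_2^2)$ & $6p+625$, $2p+55$ (three times), $4$ (twice) & as for $p\equiv1$\\
$R_1$ & $(\Z_2^2,\Z_2)$ & $2p+125$, $2p+47$ & as for $p\equiv1$\\
$R_2$ & $(\Z_4,\Z_2)$ & $2p+125$, $2p+47$ & $2p+47$, $2p+47$
\end{tabular}
\end{center}
The averages add up to $10p+645$ and $8p+321$ respectively.

Family V occurs only for $C=R_1,R_2$, as $\Gamma_C$ is abelian otherwise. Here $\Gamma_C$ has order $16$ and eight linear characters, so it has two irreducible representations of degree two. Let $z$ generate $C^2$. In both representations the commutator $(z,0)$ acts as $-1$, and the central element $(0,z)$ acts by a sign. Twisting by a suitable character of $(C,\circ)$ changes this sign, so the sign distinguishes the two. Hence both are defined over $\F_p$ and fixed by $\Aut(C)$.

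By irreducibility, $\lambda$ and $\rho$ are not scalar and have no common eigenline over $\Fbar$. Since $\rho_z=-\lambda_z$, their four eigenlines afford the four elements of $X$. By Lemma \ref{irred}, the actions $\gamma$ correspond through their characters to the rational two-element subsets of $X$. The non-trivial automorphism of $C$ exchanges the two elements of $X\setminus Y$. So each representation gives four orbits, except for $C=R_2$ and $p\equiv3\pmod4$, where it gives two. Family V therefore adds $16$ and $12$ skew braces respectively.
\end{proof}

\begin{remark}\label{checks}
Theorem \ref{ppqq} gives $s(n)=711$, $389$, $61$, $1110$, $421$, $791$ for $n=100$, $196$, $225$, $441$, $484$, $676$. Formula \eqref{formula} gives $s(n)=123$, $112$, $409$, $25$, $1337$ for $n=147$, $525$, $605$, $609$, $819$. All these values match the tables of \cite{BNY,Ve}.

Theorem \ref{nonsolv} gives $8$ skew braces of non-solvable type of size $60$ and $14$ of size $180$. A skew brace of size $12$ or $36$ has the same rational flags for $p=5$ as for $p=17$. So these numbers must equal $s(60)-s(204)$ and $s(180)-s(612)$, and the tables give $418-410$ and $5849-5835$.
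\end{remark}

\end{document}
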